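\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\P{{\mathbb P}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\pitil{\tilde{\Pi}}
\newcommand\Gal[1]{{#1}_{\operatorname{Gal}}}
\newcommand\GL{\operatorname{GL}}

\begin{document}

\title[Galois covers of abelian varieties]{The fundamental group of Galois covers of abelian varieties in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the fundamental group of the Galois cover of an embedded abelian variety of dimension at least two, for every finite separable projection and in every characteristic. The group is nilpotent of class $2$ or $3$, according to the type of the polarization. For $\T\times\T\subset\P^8$ the class is $2$, which corrects a theorem of Amram, Teicher and Vishne. The computation follows from a presentation that is valid for a large class of varieties and includes the $p$-part of the group in characteristic $p$.
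\end{abstract}

\maketitle

\section{Introduction}

Galois covers of generic projections are a source of surfaces of general type with unusual invariants. Moishezon and Teicher \cite{MT} found among them the first simply connected surfaces of general type with positive signature, and their fundamental groups have been studied ever since.

Let $f\colon X\to\P^d$ be a finite separable morphism of degree $n$ from a smooth projective variety. As in \cite{ATV}, the Galois cover $\Gal X$ is the closure in $X^n$ of the set of $n$-tuples of distinct points with a common image. If $f$ is simply branched, it is homeomorphic to the normalization of $\P^d$ in the Galois closure of the function field. For special $f$ it may be reducible.

For a generic projection of a complex surface there is an exact sequence
$$1\longrightarrow\pi_1(\Gal X^{\rm Aff})\longrightarrow\pitil\longrightarrow S_n\longrightarrow1,$$
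where $\pitil$ is the group of the affine complement of the branch curve, modulo squares of meridians. The usual way to find $\pitil$ is by degeneration and braid monodromy; see \cite{MT,AGTV}, and \cite{MAG} for recent work. In this way Amram, Teicher and Vishne \cite{ATV} treated the Segre product $\T\times\T\subset\P^8$ of two plane cubics, and concluded that $\pi_1(\Gal X)$ is nilpotent of class $3$. For sufficiently ample generic projections of complex surfaces, Liedtke \cite{Li} identified an explicit quotient of $\pi_1(\Gal X^{\rm Aff})$ and asked whether it is the whole group.

In this paper the projection need not be generic, the dimension $d\ge2$ is arbitrary, and the characteristic may be positive. We obtain a presentation of the full group $\pi_1(\Gal X)$, in terms of Liedtke's construction, whenever $(X,f^*\cO(1))$ is a specialization of a suitable embedding in characteristic zero (Theorem \ref{general}). We begin with generic complex projections, and then determine exactly which relations appear under specialization. There is no restriction on the characteristic $p$, and $f$ may be wildly ramified.

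Our main result is Theorem \ref{main}. Let $A$ be an abelian variety and $f\colon A\to\P^d$ a finite separable morphism, with $f^*\cO(1)$ of type $(e_1,\dots,e_d)$. Assume that $f^*\cO(1)$ is very ample, or that $d=2$ and $n\ge10$. Then
\begin{quote}
\emph{$\pi_1(\Gal A)$ is nilpotent of class $3$ if $e_2/e_1$ has a prime factor different from the characteristic, and of class $2$ otherwise.}
\end{quote}
We also determine the lower central series and the Sylow $p$-subgroup. For $\T\times\T\subset\P^8$ the class is therefore $2$; Subsection \ref{TT} gives an independent check that the group in \cite{ATV} needs correction. Class $3$ does occur, for instance for the Segre product of complex elliptic curves of degrees $3$ and $4$.

Some bound on the degree is necessary: for an abelian surface and $n=6$ the group can contain a nonabelian free group (Proposition \ref{six}). The only degree we leave open for abelian surfaces is $n=8$. We also do not know whether Theorem \ref{general} holds for varieties that do not lift to characteristic zero.

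\section{Overview of the groups involved}

The ground field $k$ is either $\C$, with topological fundamental groups, or an algebraically closed field of characteristic $p>0$, with \'etale fundamental groups. In the second case all groups are profinite and all subgroups are closed. The variety $X$ is smooth, connected and projective of dimension $d\ge2$. We put $L=f^*\cO(1)$ and $Y=\Gal X$.

The points of $Y$ over $a\in\P^d$ are the orderings of the cycle $f^*a$. The group $S_n$ permutes them transitively, and their stabilizers are Young subgroups. We call the transpositions in these stabilizers \emph{local transpositions}.

\subsection{The cone}

Let $T$ be connected and finite over $\P^d$, or the quotient stack of such a scheme by a finite group acting over $\P^d$. Over $\C$, let $T^\times\to T$ be the pullback of $\C^{d+1}-0\to\P^d$, and put $\pi^\times(T)=\pi_1(T^\times)$.

In characteristic $p$ the cone has too many covers, and we replace it as follows. For $m$ prime to $p$, let $\P_m=[(\mathbb A^{d+1}-0)/\mathbb G_m]$, the action having weight $m$. This is a $\mu_m$-gerbe over $\P^d$. Put $T_m=T\times_{\P^d}\P_m$ and $\pi^\times(T)=\varprojlim\pi_1(T_m)$.

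In both cases $\pi_1(T)$ is the quotient of $\pi^\times(T)$ by a central element, the class of the fibre. In characteristic $p$ this element generates a group of order prime to $p$. We write
$$G=\pi^\times(X),\qquad \Gamma_f=\pi^\times([Y/S_n]),$$
and denote the fibre classes by $c\in G$ and $z\in\pi^\times(Y)$. The group $\Gamma_f$ is an extension of $S_n$ by $\pi^\times(Y)$. Each local transposition defines a conjugacy class in $\Gamma_f$, and the inclusion $Y\subset X^n$ gives a homomorphism $\Gamma_f\to G\wr S_n$.

For an abelian group $M$, finite in characteristic $p$, we have
\begin{equation}\label{H2}
H^2(\C^{d+1}-0,M)=0,\qquad \varinjlim_m H^2(\P_m,M)=0 .
\end{equation}
Indeed, if $|M|$ is prime to $p$, then $H^2(\P_m,M)\cong M$ and the transition maps are multiplication by $m'/m$. If $M$ is a $p$-group, then $H^2(\P_m,M)=H^2(\P^d,M)=0$.

\subsection{Liedtke's group}\label{groups}

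Let $n\ge5$. For a group $H$, let $K(H)$ be the kernel of the product map $H^n\to H^{\rm ab}$, and let $E(H)=K(H)\rtimes S_n\subset H\wr S_n$. Denote by $r_{ij}(h)$ the product of the vector with entries $h,h^{-1}$ in places $i,j$ (and $1$ elsewhere) with the transposition $(ij)$. We call these elements \emph{reflections}. For $g\in H^n$,
\begin{equation}\label{conj}
g\,r_{ij}(h)\,g^{-1}=r_{ij}(g_ihg_j^{-1}).
\end{equation}
The reflections form one conjugacy class of $E(H)$, and generate it. The identity $[(g,g^{-1},1),(h,1,h^{-1})]=([g,h],1,1)$ shows that the lower central series satisfies
\begin{equation}\label{lcs}
\gamma_jK(H)=(\gamma_jH)^n\qquad(j\ge2).
\end{equation}

Write $G=F/N$ with $F$ free (or free profinite) of finite rank. Let $R$ be the normal subgroup of $E(F)$ generated by the elements
$$r_{12}(\nu)r_{12}(1)=(\nu,\nu^{-1},1,\dots,1),\qquad\nu\in N.$$
Equivalently, $R$ is the kernel of the product map $N^n\to N/[F,N]$. Liedtke's group is $\tilde K(G)=K(F)/R$. It does not depend on the presentation, and Hopf's formula gives a central extension \cite[Section 2]{Li}
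\begin{equation}\label{hopf}
0\longrightarrow H_2(G)\longrightarrow\tilde K(G)\longrightarrow K(G)\longrightarrow1 .
\end{equation}

\begin{lem}\label{rtv}
Let $F$ and $G$ be discrete. Let $\Gamma\to G\wr S_n$ be a homomorphism, and suppose that $\Gamma$ is generated by a conjugacy class of involutions which maps bijectively onto the reflections. Then there is an epimorphism $E(F)\to\Gamma$ taking every reflection to the corresponding involution.
\end{lem}

\begin{proof}
We use the theorem of Rowen, Teicher and Vishne \cite[Theorem 5.7]{RTV}, in the form given in \cite[Section 2]{Li}. For $n\ge5$ the group $E(F)$ is generated by $S_n$ and the involutions $r_{12}(x)$, with $x$ in a basis of $F$. The further defining relations say that two $S_n$-conjugates $r,r'$ of these involutions or of $(12)$ satisfy $rr'r=r'$ if their transpositions are disjoint, and $rr'r=r'rr'$ if their transpositions share one letter.

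These relations, and the Coxeter relations among the $r_{ij}(1)$, are equalities between conjugates of generators. They hold in $G\wr S_n$, so they hold in $\Gamma$.
\end{proof}

\subsection{The hypothesis on the embedding}

\begin{defn}
A pair $(X,L)$ in characteristic zero is \emph{good} if $L$ is very ample of degree $n\ge5$ and the following hold.
\begin{enumerate}
\item[(a)] In the embedding by $|L|$, the variety $X$ has codimension at least $2$ and is not covered by lines.
\item[(b)] The non-reduced members of $|L|$ have codimension at least $d+2$.
\end{enumerate}
A pair $(X,L)$ over $k$ is \emph{admissible} if it is the special fibre of a smooth projective family $(\cX,\cL)$ with good geometric generic fibre, and all sections of $L$ extend to $\cL$. The base is a smooth pointed algebraic curve if $k=\C$. Otherwise it is a complete discrete valuation ring $O$ of characteristic zero with residue field $k$.
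\end{defn}

Condition (b) fails for the Veronese surface, whose Galois cover is a known exception \cite{Li}. It can usually be checked by the next lemma.

\begin{lem}\label{span}
In characteristic zero, let $L$ be very ample, and let $\Sigma\subset|L|$ be an irreducible family of non-reduced divisors of codimension at most $d+1$. Then a multiple component $D$ of its general member lies in a linear space of dimension $d$.
\end{lem}

\begin{proof}
Let $h_t$ be an arc in $\Sigma$ through the general member. A general point $x\in D$ deforms to a singular point $x_t$ of $h_t=0$. Differentiating $h_t(x_t)=0$ gives $\dot h(x)=0$. So the tangent space of $\Sigma$ consists of sections vanishing on $D$, and $D$ imposes at most $d+1$ conditions.
\end{proof}

For example, the $e$-th power of a very ample line bundle is good for all $e\ge3$.

\section{The presentation of $\pitil$ for a generic projection}

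In this section $k=\C$ and $(X,L)$ is good. We let the projection vary, in the manner of Zariski's hyperplane theorem and its extensions by Nori \cite{No} and Shimada \cite{Sh}.

Put $V=H^0(X,L)$, and let $P\subset V^*$ be the punctured cone over $X$, so that $G=\pi_1(P)$. Let $\cB\subset V^{d+1}$ be the set of $s=(s_0,\dots,s_d)$ with no common zero on $X$. Each $s\in\cB$ is a finite map $P\to\C^{d+1}-0$. Its discriminant is a cone $S_s\subset\C^{d+1}$, of degree independent of $s$. Let $Z_s$ be the fibre over $e=(1,0,\dots,0)$. It is isomorphic to the subscheme $s_1=\dots=s_d=0$ of $X$. Put
$$\cU=\{s\in\cB:\#Z_s=n\},\qquad\cH_j=\{s\in\cB:\#Z_s\le n-j\}.$$

We use two facts from projective geometry.

First, the branch curve of a general projection of a smooth surface is reduced and irreducible, with only nodes and cusps \cite[Theorem 1.1]{CF}. Apply this to surface sections of $X$. We get a dense $\GL_{d+1}$-invariant Zariski open set $\cB^\circ\subset\cB$ over which the $S_s$ form a topologically locally trivial family of reduced irreducible hypersurfaces, with transversal nodes and cusps in codimension one. The set $\cH_1$ is irreducible, being swept out by the maps that kill a tangent vector. So $\cH_2$ has codimension at least $2$.

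Second, in characteristic zero the general tangent line of a smooth non-planar curve does not meet the curve again \cite{Ka}, and it is not a flex. Applying this to curve sections, we see that
\begin{equation}\label{kaji}
\text{a general tangent line meets $X$ in a scheme of length two.}
\end{equation}

\subsection{Varying the projection}

For $s\in\cU\cap\cB^\circ$, let $\pitil_s$ be the quotient of $\pi_1(\C^{d+1}-S_s,e)$ by the squares of the meridians. The images of the meridians form a generating conjugacy class $\cM_s$. Lifting loops to $P$ gives a homomorphism $\pitil_s\to G\wr S_n$, which takes $\cM_s$ to reflections.

\begin{lem}\label{vertical}
No $\GL_{d+1}$-invariant prime divisor of $\cB$ contains a component of $\cH_2$ of codimension $2$ in $\cB$.
\end{lem}

\begin{proof}
Suppose that such a divisor $D$ contains such a component $\Sigma$. Every orbit meets $\cU$, so $\Sigma$ is not invariant, and its translates sweep out a dense subset of $D$. Regard $D$ as a divisor in the Grassmannian of subspaces $W=\langle s_0,\dots,s_d\rangle$ of $V$.

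For general $W\in D$, the points $a\in\P(W^*)$ that can be moved to $e$ by a basis belonging to $\Sigma$ fill a dense subset of a hypersurface $B$. Membership in $\Sigma$ does not depend on $s_0$. Hence $D$ contains all subspaces near $W$ which contain $\ker a$. So the tangent space $T_WD$ contains $a\otimes V/W$ for all these $a$.

Since $T_WD\ne W^*\otimes V/W$, the hypersurface $B$ is a hyperplane $h=0$, with $h\in W$. The projection is branched along $B$, so the divisor of $h$ on $X$ is non-reduced. By (b), the subspaces $W$ containing such an $h$ have codimension at least $2$. This is a contradiction.
\end{proof}

The lemma has two consequences. The hypersurface $S_s$ is reduced for $s$ outside a subset of codimension $2$. Also, every codimension $2$ component of $\cH_2$ meets the general orbit, so at its general point $S_s$ has a transversal node or cusp at $e$.

\begin{lem}\label{extend}
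The sets $\cM_s$ form a connected covering space of $\cU\cap\cB^\circ$, which extends to a covering space $\cM$ of $\cU$.
\end{lem}

\begin{proof}
A loop at $e$ in $\C^{d+1}-S_s$ has the form $g(t)e$ for a loop $g(t)$ in $\GL_{d+1}$. The monodromy along $g(t)^{-1}s$ is conjugation by the given loop or its inverse. This proves connectedness.

Let $s\in\cU$ be a general point of a divisor in $\cB-\cB^\circ$. Then $S_s$ is reduced, so some line through $e$ meets it in $\deg S_s$ distinct points. The same line has this property for all $s'$ near $s$. By Zariski's theorem it carries generators of $\pitil_{s'}$, and these can be represented by loops independent of $s'$. So the monodromy around the divisor is trivial.
\end{proof}

\subsection{Marking two points}

Let $Q\subset P\times P$ be the set of linearly independent pairs. Its complement has codimension $d$, so $\pi_1(Q)=G^2$. Let $\cU_2$ be the space of triples $(s,x,y)$ with $s\in\cU$ and $x\ne y$ in $Z_s$. It is Zariski open in the bundle over $Q$ whose fibres are the affine spaces
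$$F_{x,y}=\{s\in V^{d+1}:s(x)=s(y)=e\}.$$

\begin{lem}\label{nori}
For general $(x,y)$ the sequence
$$\pi_1(F_{x,y}\cap\cU)\longrightarrow\pi_1(\cU_2)\longrightarrow G^2\longrightarrow1$$
is exact.
\end{lem}

\begin{proof}
The map $\cU_2\to Q$ is smooth, and its nonempty fibres are connected. By \cite[Lemma 1.5]{No} it suffices to show that the fibres are nonempty outside codimension $2$.

Suppose that the projective line through $x$ and $y$ meets $X$ in a finite reduced scheme, and that $[x-y]\notin X$. By Bertini's theorem, general $s_1,\dots,s_d$ vanishing on the line cut out $n$ distinct points. A general $s_0$ with $s_0(x)=s_0(y)=1$ vanishes at none of them. So the fibre is nonempty.

The pairs on lines contained in $X$ have codimension at least $2$ by (a). The same holds for the pairs on other tangent lines, by \eqref{kaji}. Finally, $[x-y]\in X$ requires a trisecant line and one further condition on the scaling of $x$ and $y$. As the general secant is not a trisecant, this too has codimension at least $2$.
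\end{proof}

\subsection{Letting the two points collide}

In the blow-up of $P\times P$ along the diagonal, add to $Q$ the directions $\xi=(x,[v])$, where $v\in T_xP$ is not proportional to $x$. The affine bundle extends, with new fibres
$$F_\xi=\{s:s(x)=e,\ s(v)=0\}.$$
Call its total space $\cF$, and let $\cF_1\subset\cF$ be the smooth divisor formed by the $F_\xi$. Let $\cF_1^\circ$ be the part of $\cF_1$ where $s\in\cB$ and $\#Z_s=n-1$.

Near $\cF_1^\circ$ a single smooth branch of $S_s$ passes close to $e$. The small loop around it is an element of $\cM_s$ when $s\in\cU\cap\cB^\circ$. A section of a covering space extends across a proper analytic subset. We thus get a section $r$ of $\cM$ on a punctured neighbourhood of $\cF_1^\circ$ in $\cF$.

\begin{lem}\label{local}
Let $\Theta\subset\cF_1-\cF_1^\circ$ be a prime divisor of $\cF_1$ which dominates the space of directions $\xi$. Then $r$ extends to the intersection of $\cU_2$ with a neighbourhood of a general point of $\Theta$.
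\end{lem}

\begin{proof}
Suppose first that $s\in\cB$ at this point. The condition that $ds$ have corank at least $2$ at $x$ has codimension $2$ in $F_\xi$. So $\Theta\to\cB$ is generically finite, and $s$ is a general point of a codimension $2$ component of $\cH_2$. Hence $s\in\cB^\circ$, and $S_s$ has a transversal node or cusp at $e$.

For $(s',x',y')\in\cU_2$ nearby, consider the subgroup of $\pitil_{s'}$ formed by the loops in a small ball around $e$. It is generated by two involutions which commute or satisfy the braid relation. Their transpositions are distinct, since $\#Z_s\le n-2$. So this subgroup maps isomorphically onto $S_2\times S_2$ or $S_3$. Its unique element over the transposition $(x'\,y')$ is the required extension.

Suppose now that $s\notin\cB$. By \eqref{kaji}, for general $\xi$ a common zero at any point of $X$ other than $[x]$ imposes $d+1$ independent conditions on $F_\xi$. So $F_\xi-\cB$ is irreducible, and $\Theta$ is unique. Again by \eqref{kaji} and Bertini's theorem, general $s_1,\dots,s_d$ vanishing on the tangent line cut out a double point and $n-2$ simple points $u_j$, and $s_0$ can be chosen to vanish at one of the $u_j$. So at a general point of $\Theta$ the sections $s_1,\dots,s_d$ are of this kind.

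With these sections fixed, the points of $\cF_1$ correspond to the $s_0\in V$ not vanishing at the double point. The divisor $\Theta$ cuts out on this space a union of distinct hyperplanes $s_0(u_j)=0$. Therefore, near its general point, $\cF-\cU_2$ is the union of $\cF_1$ and one smooth divisor transversal to it. The local fundamental group $\Z^2$ is carried by an arbitrarily thin tube around $\cF_1^\circ$, and so it fixes $r$.
\end{proof}

\begin{prop}\label{bij}
For $s\in\cU\cap\cB^\circ$, the class $\cM_s$ maps bijectively onto the reflections of $G\wr S_n$.
\end{prop}

\begin{proof}
Take a general $\xi$ and a general line $\lambda_0(t)=\sigma+tw$ in $F_\xi$. Deform it to lines $\lambda_\epsilon\subset F_{x(\epsilon),y(\epsilon)}$ which are general for small $\epsilon\ne0$.

The sections $w_1,\dots,w_d$ cut out a double point at $[x]$ and $n-2$ simple points, and $w_0$ does not vanish at the simple points. Hence there is a constant $t_0$ such that $\lambda_\epsilon(t)\in\cU$ for all $|t|\ge t_0$ and all small $\epsilon\neq0$. Indeed, the double point splits into $x(\epsilon)$ and $y(\epsilon)$, where $s_0=1$.

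The disc $\lambda_0(|t|\le t_0)$ lies in $\cF_1^\circ$, except for finitely many points to which Lemma \ref{local} applies. So for small $\epsilon\ne0$ the section $r$ is defined on all of $\lambda_\epsilon\cap\cU$. By Zariski's theorem and Lemma \ref{nori}, it is fixed by the kernel of $\pi_1(\cU_2)\to G^2$. It is also fixed by the loops in a thin tube around $\cF_1^\circ$. These loops map onto the diagonal of $G^2$, since $\cF_1^\circ$ is Zariski open in a bundle over $P$ with smooth connected fibres.

The reflections of $G\wr S_n$ are the homotopy classes of unoriented paths in $P$ joining two distinct points of $Z_s$. They form a covering space $\cM'$ of $\cU$, which is connected by Lemma \ref{nori}. Path lifting is a map of connected coverings $\cM\to\cM'$, and it takes $r$ to the short path between $x$ and $y$.

The stabilizer of this path in $\pi_1(\cU)$ is generated by the preimage of the diagonal in $\pi_1(\cU_2)$ and by the small loop exchanging $x$ and $y$. The preimage fixes $r$ by the above, and the small loop fixes $r$ by the definition of $r$. So $\cM\to\cM'$ is an isomorphism.
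\end{proof}

\subsection{The projective relation}\label{projective}

Let $s$ be general, and let $\ell$ be a general line through $e$. The curve $C=s^{-1}(\ell)\subset P$ is a curve section of $X$ with $n$ points removed. Its fundamental group $F$ is free, and maps onto $G$ by the Lefschetz theorem. Path lifting gives a homomorphism $\pi_1(\ell-S_s)\to F\wr S_n$. It takes meridians to reflections, so its image lies in $E(F)$. A large circle maps to a vector
$$(c_1,\dots,c_n)\in K(F),$$
where the $c_i$ are loops around the $n$ punctures.

\begin{cor}\label{generic}
There is an epimorphism $E(F)\to\pitil_s$, compatible with the maps to $G\wr S_n$, which takes reflections to meridians and $(c_1,\dots,c_n)$ to the fibre class. Its kernel contains $R$.
\end{cor}

\begin{proof}
Apply Lemma \ref{rtv} and Proposition \ref{bij}. For $\nu\in N$ the reflections $r_{12}(\nu)$ and $r_{12}(1)$ have the same image, so $R$ is killed. The composite $\pi_1(\ell-S_s)\to E(F)\to\pitil_s$ agrees with the natural map on meridians, by Proposition \ref{bij}, and hence everywhere. A large circle in $\ell$ is homotopic to an orbit of the scalars of modulus one.
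\end{proof}

\section{Specializing the presentation}

Now let $f$ be any finite separable morphism such that $(X,L)$ is admissible. Extend the sections defining $f$ to $\cX$. We may add to them arbitrary sections multiplied by a uniformizer of the base, and the resulting tuples are Zariski dense. So we may assume that the generic fibre of the extended map is a general projection.

Over $\C$ we restrict the family to a small disc. In characteristic $p$ we descend the geometric generic fibre to a countable algebraically closed field, and embed that field in $\C$. This does not change the fundamental groups of the proper schemes and stacks involved.

Let $F$ and $c_i$ be as in Subsection \ref{projective} for the general fibre. In characteristic $p$, replace $F$ by its profinite completion. Specialization gives an epimorphism $F\to G$. From now on $N$ and $R$ refer to this presentation of $G$.

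\subsection{No new generators}

\begin{lem}\label{unibranch}
Let $g$ be a finite, generically \'etale, surjective morphism of connected regular schemes or complex manifolds. Suppose that the inertia group of each branch divisor is generated by a transposition. Then the local monodromy group at any point is the full Young subgroup of the fibre, and is generated by these inertia groups. The Galois cover of $g$ is geometrically unibranch.
\end{lem}

\begin{proof}
Pass to a strict henselization of the base, or to a small ball. By purity of the branch locus, the monodromy group is generated by the inertia groups of divisors, hence by transpositions. So it is the product of the symmetric groups on its orbits. The source is normal, so the orbits correspond to the points of the fibre. The group is therefore transitive on the orderings that specialize to a given point of the Galois cover.
\end{proof}

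\begin{prop}\label{onto}
There is an epimorphism $\phi\colon E(F)\to\Gamma_f$, compatible with the maps to $G\wr S_n$, such that $\phi(c_1,\dots,c_n)=z$. The images of the reflections are exactly the conjugates of the local transpositions.
\end{prop}

\begin{proof}
Let $\cY$ be the Galois cover of the extended map. Its reduced special fibre is $Y$. Since $f$ is separable, the special fibre is not a branch divisor, and Lemma \ref{unibranch} applies. Thus every connected covering of $\cY^\times$, or of $\cY_m$, is irreducible.

Over $\C$, the space $\cY$ retracts onto $Y$. By irreducibility, the fundamental group of the complement of the total discriminant maps onto $\Gamma_f$. This complement is a fibration over the punctured disc and has a section over the whole disc. So its group is generated by the group of a general fibre. Squares of meridians die in $\Gamma_f$, and we obtain an epimorphism $\pitil_s\to\Gamma_f$. Compose it with the map of Corollary \ref{generic}.

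In characteristic $p$ we have $\pi_1(Y_m)=\pi_1(\cY_m)$ by properness. A connected cover of $\cY_m$ stays connected after any finite extension of $O$, since its special fibre is unchanged. Lemma \ref{unibranch} still applies after the extension, so the cover stays irreducible. Hence its generic fibre is geometrically connected, and the specialization map is onto. Together with the complex case, this gives a map with dense image from the discrete group $E(F)$ to $\Gamma_f$.

This map extends to the profinite group $E(F)$. Indeed, the discrete group $K(F)$ is finitely generated, and $F^n$ is obtained from it by successive semidirect products with $\Z$. So $F^n$ induces the full profinite topology on $K(F)$.

A meridian maps to the inertia generator of the branch divisor, which specializes to a local transposition. Conversely, by Lemma \ref{unibranch}, every local transposition is conjugate in its Young subgroup to such an inertia generator.
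\end{proof}

\subsection{The relations in characteristic $p$}

In characteristic $p$ the group $G$ can be smaller than the group of the generic fibre, and then $R$ is larger. We show that all the additional relations hold.

\begin{prop}\label{rel}
$R\subset\ker\phi$.
\end{prop}

\begin{proof}
Over $\C$ this is part of Corollary \ref{generic}. In characteristic $p$, let $\Gamma'$ be a finite quotient of $\Gamma_f$ through which the map to $S_n$ factors. Call $g,h\in F$ equivalent if $r_{12}(g)$ and $r_{12}(h)$ have the same image in $\Gamma'$. By \eqref{conj} this relation is invariant under left and right multiplication. So it is congruence modulo an open normal subgroup $N'$, and we must prove that $N\subset N'$.

Put $G'=F/N'$ and $W=G'\wr S_n$. Let $Z\subset W$ be the centre of $G'$, embedded diagonally, and let $\rho\colon E(F)\to W$ be the natural map. If $g$ lies in the kernel of $E(F)\to\Gamma'$, then $g_ihg_j^{-1}\equiv h$ modulo $N'$ for all $h$ and all $i\ne j$. This means that $\rho(g)\in Z$. So $\rho$ induces a homomorphism
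$$\bar\rho\colon\Gamma_f\longrightarrow W/Z,$$
that is, a $W/Z$-torsor on $[Y_m/S_n]$ for some $m$. We shall lift it to $W$. Note that distinct reflections of $W$ remain distinct modulo $Z$, since $n\ge3$.

For $U$ \'etale over $\P_m$, consider the groupoid of lifts of this torsor to a $W$-torsor on $[Y_U/S_n]$ in which every local transposition acts as a reflection. We claim that these groupoids form a gerbe on $\P_m$ banded by $Z$.

Over a strict henselization of $\P_m$, the scheme $Y$ is a disjoint union of strictly local schemes. They are permuted transitively by $S_n$, with stabilizer a Young subgroup $I$. Torsors there are given by homomorphisms from $I$. By Proposition \ref{onto}, $\bar\rho$ takes each transposition of $I$ to the class of a reflection, and this reflection is unique. Reflections over disjoint transpositions commute, and reflections over adjacent transpositions satisfy the braid relation. So $\bar\rho|_I$ has exactly one lift of the required kind. The automorphism group of the lifted torsor over the given one is $Z$. This proves the claim.

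By \eqref{H2}, the gerbe has a global object once $m$ is sufficiently divisible. We obtain a lift $\rho'\colon\Gamma_f\to W$ of $\bar\rho$ which takes local transpositions to reflections. The maps $\rho'\phi$ and $\rho$ agree modulo $Z$, and both take reflections to reflections. Hence $\rho'\phi=\rho$.

Let $S_{n-1}$ be the stabilizer of the letter $1$. The first coordinate of $\rho'$ defines a $G'$-torsor on $[Y_m/S_{n-1}]$. The point stabilizers in $S_{n-1}$ are generated by transpositions fixing $1$, and the corresponding reflections have trivial first coordinate. So the torsor descends along the first projection to $X_m$. Since $\rho'\phi=\rho$, the resulting homomorphism $G\to G'$ is compatible with the two maps from $F$. Thus $N\subset N'$.
\end{proof}

\subsection{No further relations}

\begin{prop}\label{inj}
$\ker\phi=R$.
\end{prop}

\begin{proof}
An element of $\ker\phi$ is trivial in $G\wr S_n$, so it lies in $N^n\cap K(F)$. Modulo $R$ it equals $(\nu,1,\dots,1)$ with $\nu\in N\cap[F,F]$. We must show that $\nu\in[F,N]$.

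Let $M=N/[F,N]$ over $\C$, and let $M$ be any finite quotient of this group in characteristic $p$. Then $\tilde G=F/\ker(N\to M)$ is a central extension of $G$ by $M$. Let $\alpha\in H^2(G,M)$ be its class. The central product
$$\tilde G^{\circ n}=\tilde G^n/K(M)$$
is a central extension of $G^n$ by $M$, with class $\sum_i{\rm pr}_i^*\alpha$.

View $\alpha$ as a class on $X^\times$, or on some $X_m$. The finite flat map $f$ has a trace $f_*M\to M$, which commutes with base change and is given on stalks by summation with multiplicities \cite[XVII, 6.2.3]{SGA4}. After base change to $Y$ it is the sum of the evaluations at the $n$ tautological sections. So on $Y^\times$, or on $Y_m$, the class $\sum_i{\rm pr}_i^*\alpha$ is the pullback of the trace of $\alpha$. It vanishes by \eqref{H2}, after enlarging $m$.

The second cohomology of a fundamental group injects into that of the space. Hence $\pi^\times(Y)\to G^n$ lifts to a homomorphism $\psi\colon\pi^\times(Y)\to\tilde G^{\circ n}$. Now $\psi\phi$ and the natural map $K(F)\to\tilde G^{\circ n}$ differ by a homomorphism to the central subgroup $M$. They agree on the commutator subgroup, which contains $(\nu,1,\dots,1)$ by \eqref{lcs}. Therefore $\nu$ is trivial in $M$.
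\end{proof}

\section{The fundamental group of the Galois cover}

\subsection{A presentation}

Propositions \ref{onto} and \ref{inj} give the following theorem.

\begin{thm}\label{general}
Let $f\colon X\to\P^d$, $d\ge2$, be a finite separable morphism such that $(X,f^*\cO(1))$ is admissible. Then
$$\pi^\times(\Gal X)\cong\tilde K(G),\qquad
\pi_1(\Gal X)\cong\tilde K(G)/\langle z\rangle .$$
Here $z$ is central and is represented by $(c_1,\dots,c_n)\in K(F)$. Its image in $G^n$ is $(c,\dots,c)$.
\end{thm}

Replacing the $c_i$ by conjugates changes $z$ by an automorphism of $\tilde K(G)$, namely conjugation by an element of $F^n$. So any consistently oriented loops around the punctures may be used, and the group depends only on $(X,L)$.

For example, let $f\colon\P^d\to\P^d$ be any separable morphism given by forms of degree $e\ge3$. Then $G=\Z/e'$, where $e'=e$ over $\C$, and $e'$ is the prime-to-$p$ part of $e$ otherwise. So $\pi_1(\Gal X)\cong(\Z/e')^{n-2}$, with $n=e^d$.

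\subsection{Abelian varieties}

\begin{lem}\label{abadm}
Let $L$ be an ample line bundle on an abelian variety $A$ of dimension $d\ge2$. If $L$ is very ample, or if $d=2$ and $L^2\ge10$, then $(A,L)$ is admissible.
\end{lem}

\begin{proof}
We first show that a very ample $L$ over $\C$ is good. An abelian variety contains no lines, and $A$ is not a hypersurface. So (a) holds and $n=d!\,h^0(L)\ge10$. Suppose that (b) fails, and take $\Sigma$ and $D$ as in Lemma \ref{span}. If $d\ge3$, the hypersurface $D\subset\P^d$ is simply connected. It then lifts to the universal cover $\C^d$ of $A$, which is impossible.

If $d=2$, then $D$ is a plane curve of degree $\delta\ge3$, and $D^2=\delta(\delta-3)$ by adjunction. The Hodge index theorem gives $n\delta(\delta-3)\le\delta^2$, so $\delta=3$. Thus $D$ is an elliptic curve, and it moves only by translation. The effective class $D'=L-2D$ satisfies $D'\cdot D=3$ and $D'^2=n-12$.

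If $D'^2>0$, then $\dim|D'|=n/2-7$. Otherwise $n=12$ and $D'\equiv mE$ for an elliptic curve $E$. Then $m\,E\cdot D=3$ and $2E\cdot D=L\cdot E\ge3$, so $m=1$ and $\dim|D'|=0$. In both cases $\dim\Sigma\le n/2-5=\dim|L|-4$, a contradiction.

Sections always extend in families, since $H^1(A,L)=0$. If $d=2$ and $L^2\ge10$, then by Reider's theorem \cite{Re} $L$ is very ample on every complex abelian surface without elliptic curves. So very ampleness holds on a dense open subset of the moduli space. This settles the complex case.

In characteristic $p$, every polarized abelian variety lifts to characteristic zero \cite{NO}. So the universal deformation ring $\Lambda$ of the polarized variety has $\Lambda[1/p]\ne0$. Any closed point of $\operatorname{Spec}\Lambda[1/p]$ gives a lift over a finite extension of the Witt vectors. The bundle $L$ lifts with the polarization, after a finite extension, because the dual abelian scheme is smooth. If $L$ is very ample, so is its lift. In the other case we choose the closed point in the very ample locus. This is possible because $\operatorname{Spec}\Lambda[1/p]$ is flat over the moduli stack.
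\end{proof}

Let $(e_1,\dots,e_d)$, with $e_1\mid\dots\mid e_d$, be the type of $L$. In characteristic $p$ we take the type of the lift. The prime-to-$p$ parts of the $e_i$ do not depend on the lift, since they are determined by the kernel of the polarization.

\begin{thm}\label{main}
Let $A$ be an abelian variety of dimension $d\ge2$, and let $f\colon A\to\P^d$ be finite and separable of degree $n$. Assume that $f^*\cO(1)$ is very ample, or that $d=2$ and $n\ge10$. Put $\Pi=\pi_1(\Gal A)$.

{\rm a.} Over $\C$,
\begin{align*}
\Pi/\gamma_2\Pi&\cong\Z^{2d(n-1)}\oplus(\Z/e_1)^{n-2},\\
\gamma_2\Pi&\cong\Z^{\,n+\binom{2d}{2}-2}\oplus(\Z/e_2)^2\oplus(\Z/e_1)^{2d-2},\\
\gamma_3\Pi&\cong\bigl(\Z/(e_2/e_1)\bigr)^2,\qquad\gamma_4\Pi=1 .
\end{align*}

{\rm b.} In characteristic $p$, let $r$ be the $p$-rank of $A$. Then $\Pi=\Pi'\times\Pi_p$, where $\Pi'$ is the prime-to-$p$ completion of the complex group of the same type, and $\Pi_p$ is a central extension
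$$0\longrightarrow\textstyle\bigwedge^2\Z_p^r\longrightarrow\Pi_p\longrightarrow\Z_p^{r(n-1)}\longrightarrow0$$
whose kernel is the commutator subgroup.

{\rm c.} The group $\Pi$ is nilpotent. Its class is $3$ if $e_2/e_1$ has a prime factor different from the characteristic, and $2$ otherwise.
\end{thm}

\begin{proof}
Theorem \ref{general} applies by Lemma \ref{abadm}.

a. The group $G$ is generated by $a_i,b_i$ and $c$, with $[a_i,b_i]=c^{e_i}$ and all other pairs of generators commuting. The space $A^\times$ is aspherical, so the Gysin sequence reads
$$H_3(A)\xrightarrow{\ \cap L\ }H_1(A)\xrightarrow{\ \theta\ }H_2(G)\longrightarrow H_2(A)\xrightarrow{\ \cap L\ }\Z .$$
In Hopf's description of $H_2(G)$, the element $\theta(x)$ is, up to sign, the commutator of lifts of $x$ and $c$ to $F/[F,N]$.

For $j\ne i$ the first map sends $a_j\wedge b_j\wedge a_i$ to $\pm e_ja_i$ and $a_j\wedge b_j\wedge b_i$ to $\pm e_jb_i$. It kills the other basis vectors. Now $\gcd_{j\ne i}e_j$ equals $e_2$ for $i=1$, and $e_1$ for $i>1$. Hence
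$$\operatorname{im}\theta\cong(\Z/e_2)^2\oplus(\Z/e_1)^{2d-2},\qquad
H_2(G)\cong\operatorname{im}\theta\oplus\Z^{\binom{2d}2-1}.$$

By \eqref{lcs} and \eqref{hopf}, the abelianization of $\tilde K(G)$ is $K(G^{\rm ab})$, where $G^{\rm ab}=\Z^{2d}\oplus\Z/e_1$. Also, $\gamma_2\tilde K(G)$ is an extension of $\langle c^{e_1}\rangle^n\cong\Z^n$ by $H_2(G)$.

Since $\gamma_3F\subset N$, the description of $R$ in Subsection \ref{groups} identifies $\gamma_j\tilde K(G)$ with $\gamma_j(F/[F,N])$ for $j\ge3$. The commutators in $G$ are the powers of $c^{e_1}$. Therefore
$$\gamma_3\tilde K(G)=e_1\operatorname{im}\theta\cong\bigl(\Z/(e_2/e_1)\bigr)^2,\qquad\gamma_4\tilde K(G)=1 .$$
In particular $\gamma_2\tilde K(G)$ is abelian.

It remains to divide by $z$. Its image $(c,\dots,c)$ generates a direct summand $\Z/e_1$ of $K(G^{\rm ab})$. So $\langle z\rangle$ meets $\gamma_2\tilde K(G)$ in $\langle z^{e_1}\rangle$, and $z^{e_1}$ maps to a primitive vector of $\Z^n$. In particular $\langle z\rangle$ meets $H_2(G)$ trivially. The formulas follow.

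b. Let $G_0$ and $\Pi_0$ be the groups of the lift. Then $G$ and $\Pi$ are quotients of their profinite completions. So they are nilpotent, and are the products of their Sylow subgroups.

The map $\hat G_0\to G$ is an isomorphism on prime-to-$p$ parts. This is Grothendieck's specialization theorem \cite[X]{SGA1}, whose proof by Abhyankar's lemma and purity applies to the smooth proper stacks $\cX_m$. The Sylow $p$-subgroup of $G$ is that of $\pi_1(A)$, namely $\Z_p^r$.

By Theorem \ref{general}, the kernel of $\hat\Pi_0\to\Pi$ is normally generated by the elements $(\nu,\nu^{-1},1,\dots,1)$ with $\nu\in N$, and their permutations. Each $\nu$ generates a pro-$p$ subgroup of $\hat G_0$, so each of these elements generates a pro-$p$ subgroup of $\hat\Pi_0$. This identifies $\Pi'$.

The element $z$ has order prime to $p$, so $\Pi_p$ is the Sylow $p$-subgroup of $\tilde K(G)$. Now use \eqref{lcs}, \eqref{hopf} and $H_2(G,\Z_p)=\bigwedge^2\Z_p^r$.

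c. This follows from the first two parts.
\end{proof}

\subsection{Back to $\T\times\T$}\label{TT}

For $\T\times\T\subset\P^8$ the type is $(3,3)$ and $n=18$.

\begin{cor}
For every finite separable projection of $\T\times\T\subset\P^8$ to $\P^2$, in any characteristic, the fundamental group $\Pi$ of the Galois cover is nilpotent of class $2$. Over $\C$ it is a central extension
$$0\longrightarrow\Z^{22}\oplus(\Z/3)^4\longrightarrow\Pi\longrightarrow\Z^{68}\oplus(\Z/3)^{16}\longrightarrow0$$
whose kernel is the commutator subgroup.
\end{cor}

The disagreement with \cite{ATV} is already visible in the first Betti number. In \cite[Section 5]{ATV} the group is a quotient of a subgroup $K$ of a group $K^*$, where $K^*/K\cong\Z^{10}$, $[K,K]=[K^*,K^*]$, and the abelianization of $K^*$ has rank $61$. This would give $b_1(\Gal X)\le51$. But the $18$ pullbacks of a nonzero class in $H^1(\T\times\T,\C)$ span a copy of the standard representation of $S_{18}$, and independent classes give independent copies. So $b_1(\Gal X)\ge4\cdot17=68$.

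\subsection{Covers of degree six}

A finite morphism from an abelian surface to $\P^2$ has even degree $n\ge6$. We show that Theorem \ref{main} fails for $n=6$. The idea of using relations among $2$-forms on a Galois cover appears in \cite{BPS}.

\begin{prop}\label{six}
Let $(A,L)$ be a very general complex abelian surface of type $(1,3)$, and let $f\colon A\to\P^2$ be given by $|L|$. Then $\pi_1(\Gal A)$ maps onto the fundamental group of a curve of genus at least $2$.
\end{prop}

\begin{proof}
The branch curve is reduced of degree $18$ \cite{LS,CS}, so $f$ is simply branched and $Y=\Gal A$ is irreducible. By Lemma \ref{unibranch} we may replace $Y$ by its normalization. Let $Z$ be a resolution of $Y/(S_2\times S_4)$, the surface of unordered pairs in a fibre of $f$. We claim that $p_g(Z)\le1$.

A general pair $\xi$ satisfies the Cayley--Bacharach condition for $|L|$, and $h^1(I_\xi\otimes L)=1$. So it determines a vector bundle
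$$0\longrightarrow\cO\longrightarrow\mathcal E\longrightarrow I_\xi\otimes L\longrightarrow0,$$
which is stable because $L$ generates the N\'eron--Severi group. Its Mukai vector $(2,L,1)$ has square $2$, so the moduli space is isomorphic to $A\times\hat A$ \cite{Yo}. The locus with determinant $L$ is thus a union of abelian surfaces. The pairs that give the same bundle $\mathcal E$ are the zero schemes of its sections. If $h^0(\mathcal E)=1$, then $Z$ is birational to an abelian surface. Otherwise $Z$ is uniruled. This proves the claim.

For $I\subset\{1,\dots,6\}$ let $\sigma_I\colon Y\to A$ be the sum of the coordinates in $I$. Let $\omega_I=\sigma_I^*\omega$, where $\omega\ne0$ is a holomorphic $2$-form on $A$. The forms $\omega_{12}$ and $\omega_1+\omega_2$ come from $Z$. The second is nonzero, since otherwise all the $\omega_i$ would vanish by symmetry. By the claim and symmetry, there is a constant $\lambda$ with $\omega_{ij}=\lambda(\omega_i+\omega_j)$ for all $i\ne j$. Pullback of $\omega$ is quadratic in the map, so
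$$\omega_I=\bigl((|I|-1)\lambda-(|I|-2)\bigr)\sum_{i\in I}\omega_i .$$

The sum of all six coordinates is constant and $\sum_i\omega_i=0$, since both descend to $\P^2$. Taking $I=\{2,\dots,6\}$ gives $\omega_1=-(4\lambda-3)\omega_1$. So $\lambda=1/2$, and $\omega_{123}=0$.

The map $\sigma_{123}$ is not constant, since otherwise it would equal $\sigma_{124}$ by symmetry. Its image is therefore a curve, which has geometric genus at least $2$ because $A$ is simple. The image of $\pi_1(Y)$ in the fundamental group of its normalization has finite index, and the proposition follows.
\end{proof}

\end{document}
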